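\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\Var{\mathrm{Var}}
\def\Com{\mathrm{Com}}
\def\Perm{\mathrm{Perm}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\chr}{char}

\numberwithin{equation}{section}

\title[On the size of differential envelopes]{On the size of differential envelopes of left-symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolesnikov and Sartayev described the left-symmetric algebras that embed into a differential Perm-algebra by means of $a\circ b=ad(b)$. We show that every such algebra of dimension $n$ has a graded envelope whose components have dimension polynomial in $n$, and we find necessary and sufficient conditions for it to have a finitely generated or a finite-dimensional envelope. The least dimension of a finite-dimensional envelope is $2^{2^{\Theta(n)}}$ in the worst case. The results hold over every field, and also for Novikov algebras and their commutative envelopes.
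\end{abstract}

\maketitle

\section{Introduction}

Left-symmetric (or pre-Lie) algebras go back to work on deformations of rings and on homogeneous cones \cite{Gerst,Vin}. These are the algebras $(A,\circ)$ whose associator $(a,b,c)=(a\circ b)\circ c-a\circ(b\circ c)$ is symmetric in $a$ and $b$. Those which also satisfy $(a\circ b)\circ c=(a\circ c)\circ b$ are called Novikov algebras \cite{GD79,BN85}.

Many examples come from differential algebra. Let $P$ be an associative algebra with a derivation $d\colon x\mapsto x'$, and let $P^{(d)}$ be the space $P$ with the product
\[
a\circ b=ab'.
\]
If $P$ is commutative, then $P^{(d)}$ is a Novikov algebra. If $P$ is a Perm-algebra, i.e., satisfies $xyz=yxz$, then $P^{(d)}$ is left-symmetric. We call $P$ an {\em envelope} of $A$ if $A$ embeds into $P^{(d)}$.

Bokut, Chen and Zhang \cite{BCZ} proved that every Novikov algebra has a commutative envelope. Kolesnikov and Sartayev \cite[Theorem~3]{KS} proved that a left-symmetric algebra $A$ has a Perm-envelope if and only if it satisfies
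\begin{gather}
((x\circ y)\circ z)\circ u=((x\circ z)\circ y)\circ u, \label{eq:SLS1}\\
(x,y\circ z,u)=(y,x\circ z,u), \label{eq:SLS2}
\end{gather}
and for every $x\in A$ the rule
\begin{equation}\label{eq:mu}
\mu_x(a\circ b)=(a\circ x)\circ b
\end{equation}
defines a linear operator on $A\circ A$. Subsequent work treats other varieties with a derivation \cite{KS-As,KMS,KS-weight} and the identities of differential Perm-algebras \cite{MS}.

These embedding theorems play the role of the Poincar\'e--Birkhoff--Witt theorem: they provide an envelope, but say nothing about how small it can be. For Lie algebras, that question leads to the Ado--Iwasawa theorem. Here we answer it for differential envelopes. Let $A$ be an algebra of finite dimension $n$ which has a Perm-envelope.

First, $A$ always has a $\mathbb Z$-graded envelope all of whose components have dimension $O(n^{30})$ (Theorem~\ref{thm:graded}). For a Novikov algebra, the envelope may be taken commutative with components of dimension at most $4n^{10}$. We also observe that \eqref{eq:SLS2} may be omitted from the criterion of \cite{KS}. We do not claim that the exponents are optimal.

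Second, we define two subspaces of $A$: the torsion $\tor(A)$ of a quadratic algebra attached to $A$, and the limit $A_{(\infty)}$ of a filtration by rooted trees. An envelope which is finitely generated as an associative algebra exists if and only if
\[
\tor(A)\cap A_{(\infty)}=0.
\]
A finite-dimensional envelope exists if and only if, in addition, either the characteristic is positive or $A$ is right nilpotent (Theorem~\ref{thm:criterion}). The displayed condition fails, over every field, for a right nilpotent Novikov algebra of dimension~$5$. So the literal analogue of the Ado--Iwasawa theorem is false in every characteristic.

Third, whenever a finite-dimensional envelope exists, there is one of dimension at most $2^{2^{O(n)}}$, and this bound is sharp up to the implied constant (Theorem~\ref{thm:lower}). The second and third statements also hold for commutative envelopes of Novikov algebras.

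Realizations of low-dimensional Novikov algebras through commutative algebras with a derivation were studied by Bai and Meng \cite{BM}. Gubarev \cite{Gub} recently found that Ado-type theorems for pre-Lie algebras fail for envelopes of a different kind. We know of no earlier criterion or dimension bound for differential envelopes.

The base field $\Bbbk$ is arbitrary, and $\Var$ denotes either $\Perm$ or the variety $\Com$ of commutative associative algebras. A {\em $\Var$-representation} of $A$ is a homomorphism $A\to P^{(d)}$, where $P$ is a differential $\Var$-algebra. If an injective one exists, $A$ is called {\em $\Var$-special}. For subspaces $X$ and $Y$, the symbols $XY$, $X^m$, $X'$, $X^{(k)}$ always refer to the associative product and the derivation. All finite dimensions $n$ are assumed positive.

Section~\ref{sec:universal} collects what we need about universal envelopes and rooted trees. Section~\ref{sec:graded} contains the polynomial bound. In Section~\ref{sec:local} we construct representations by localization and prove an effective form of the Krull intersection theorem. These are combined in Section~\ref{sec:criterion} to give the criterion and the upper bound. Section~\ref{sec:lower} derives the lower bound from the semigroups of Mayr and Meyer.

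\section{Universal envelopes and rooted trees}\label{sec:universal}

We pass between Perm-algebras and commutative algebras by a split null extension, as in \cite[Section~2]{KS}. For a $\Var$-algebra $P$, put $\bar P=\Bbbk1\oplus P/[P,P]$, where $[P,P]$ is the ideal generated by commutators. Then $P$ is a $\bar P$-module with $\bar xy=xy$. Define a commutative algebra $\hat P$ as the split null extension $\bar P\ltimes P$ if $\Var=\Perm$, and as $\bar P$ (with $\bar x=x$) if $\Var=\Com$. A derivation of $P$ induces derivations of $\bar P$ and~$\hat P$.

Conversely, let $B$ be a commutative differential algebra. Put $B^\sharp=B$ if $\Var=\Com$. If $\Var=\Perm$, let $B^\sharp$ be the differential Perm-algebra $B\oplus B$ with the product
\begin{equation}\label{eq:sharp}
(x,y)(u,w)=(xu,xw).
\end{equation}
Suppose that linear maps $\lambda,\iota\colon A\to B$, equal if $\Var=\Com$, satisfy
\begin{equation}\label{eq:pair}
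\lambda(x)\lambda(y)'=\lambda(x\circ y),\qquad \lambda(x)\iota(y)'=\iota(x\circ y).
\end{equation}
Then $(\lambda,\iota)$, respectively $\iota$, is a representation of $A$ in $B^\sharp$, and its kernel lies in $\ker\iota$.

Recall the brace operations of a left-symmetric algebra \cite{OG}: $\langle\,;b\rangle=b$ and
\[
\langle a_1,\dots,a_k,a;b\rangle=a\circ\langle a_1,\dots,a_k;b\rangle-\sum_{i=1}^k\langle a_1,\dots,a\circ a_i,\dots,a_k;b\rangle .
\]
By induction on $k$, in every representation we have
\begin{equation}\label{eq:brace}
\langle a_1,\dots,a_k;b\rangle=a_1\cdots a_kb^{(k)}.
\end{equation}
As in \cite{CL}, a rooted tree with vertices labelled by elements of $A$ has a {\em value}: it is $\langle a_1,\dots,a_k;b\rangle$, where $b$ is the label of the root and $a_1,\dots,a_k$ are the values of the branches. In a representation, this value becomes a monomial. A vertex with label $a$ and $k$ children contributes the letter $a^{(k)}$, and the letter of the root stands last.

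\begin{definition}
Let $A_{(m)}$ be the span of the values of all trees with at least $m$ leaves, and let $A_{(\infty)}=\bigcap_mA_{(m)}$.
\end{definition}

A differential algebra is {\em graded} if $P=\bigoplus_{j\in\mathbb Z}P_j$, $P_iP_j\subseteq P_{i+j}$ and $P_j'\subseteq P_{j+1}$. In a {\em graded envelope} we require $A\subseteq P_{-1}$. Thus a letter $a^{(k)}$ of order $k$ has degree $k-1$, which is its {\em weight} in the sense of \cite{DL}.

\begin{lemma}\label{lem:com}
Let $C$ be a unital commutative differential algebra and $N\subseteq C$ a subspace.
\begin{enumerate}
\item If $N(N')^e=0$, then $(N')^{2e+1}=0$.
\item If $C$ is graded, $N\subseteq C_{-1}$, $NN'\subseteq N$, and $N$ generates $C$ as a unital differential algebra, then $C_0=\Bbbk1+N'+N'N'$ and $C_{-m}=N^m$ for $m\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $x\in N$ and $f,g\in(N')^e$ we have $x'fg=(xf)'g-(xg)f'=0$.

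(2) The identity $a'b'c'=(ab')'c'+(ac')'b'-(ab'c')'$ shows that $R=\Bbbk1+N'+N'N'$ is a subalgebra. Since $xa''=(xa')'-x'a'$, we have $NR'\subseteq R$. Now
\[
x_1\cdots x_ka^{(k+1)}=x_k\bigl(x_1\cdots x_{k-1}a^{(k)}\bigr)'-\sum_{i<k}x_1\cdots(x_kx_i')\cdots x_{k-1}a^{(k)}
\]
gives $N^{k-1}N^{(k)}\subseteq R$ for all $k\ge1$, by induction. A monomial of weight $-m\le0$ is a product of such elements and of $m$ letters from $N$. Hence $C_{-m}=N^mR$, and it remains to note that $NR=N$.
\end{proof}

Let $U$ be the differential $\Var$-algebra generated by the space $A$ with the relations $ab'=a\circ b$. It is graded by weight, and every $\Var$-representation factors through it. If $A$ is $\Var$-special, then $A\subseteq U_{-1}$.

\begin{lemma}\label{lem:U}
Let $A$ be $\Var$-special of dimension $n$. Then $\dim U_{-1}\le3n^3$, and
\[
A\cap A^mU=A_{(m)},\qquad m\ge2.
\]
\end{lemma}

\begin{proof}
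Apply Lemma~\ref{lem:com} to $C=\bar U$ and $N=\bar A$. We have $U_{-1}=\sum_{k\ge0}C_{-k}A^{(k)}$, and the terms with $k\ge1$ lie in $A$ by \eqref{eq:brace}. So $U_{-1}=C_0A$ has dimension at most $(1+n+n^2)n$.

Leaves give underived letters, so $A_{(m)}\subseteq A^mU$. Conversely, consider a monomial of weight $-1$ whose last letter is derived. Arrange its derived letters in a path with the last letter as the root, and attach the underived letters as leaves so that every $a^{(k)}$ gets $k$ children. The weight condition says that there are exactly enough underived letters for this. Thus such a monomial lies in $A_{(m)}$ if it has at least $m$ underived letters. This settles the case $\Var=\Com$.

Let $\Var=\Perm$. The remaining monomials of $(A^mU)_{-1}$ span $JA$, where $J=\bar A^mC_m$. Write $A=(A\circ A)\oplus V$, and let $\pi\colon A\to V$ be the projection. We have just seen that $J(A\circ A)=JAA'\subseteq A_{(m)}$. Hence every $v\in A\cap A^mU$ has the form
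\[
v=w+\sum_if_ib_i,\qquad w\in A_{(m)},\quad f_i\in J,
\]
where the $b_i$ form a basis of $V$. Equip $C\oplus(C\otimes V)$ with the product \eqref{eq:sharp} and the derivation $d\oplus(d\otimes\mathrm{id})$. The map $a\mapsto(\bar a,1\otimes\pi(a))$ is a representation. The second coordinate of its extension to $U$ is $C$-linear, so $1\otimes\pi(v-w)=\sum_if_i\otimes b_i$. Since $J\cap\Bbbk1=0$, all $f_i$ vanish and $v=w$.
\end{proof}

\section{Graded envelopes with bounded components}\label{sec:graded}

The components of $U$ may be very large. We show that they become uniformly small once all superfluous graded ideals are factored out.

\begin{proposition}\label{prop:bound}
Let $C$ be a unital commutative graded differential algebra generated by $N=C_{-1}$, where $\dim N=n$. Suppose that every nonzero graded differential ideal of $C$ has nonzero intersection with $N$. Then $\dim C_j\le4n^{10}$ for all $j\in\mathbb Z$.
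\end{proposition}

\begin{proof}
Put $X_0=\Bbbk1$ and, for $i\ge1$,
\[
X_i=C_{-i}=N^i,\qquad Y_i=C_{i-1},\qquad N_i=X_iY_i\subseteq N.
\]
Then $N_{i+1}=X_i(NY_{i+1})\subseteq N_i$. We begin with three observations.
\begin{itemize}
\item[(a)] If $w\in Y_m$ and $X_mw=0$, then $w=0$.
\item[(b)] If $w\in X_m$ and $(Y_iw)^{(m-i)}=0$ for $1\le i\le m$, then $w=0$.
\item[(c)] The elements annihilating $N_i$ form subspaces of codimension at most $n^2$ in $X_i$ and in $Y_i$.
\end{itemize}
By the Leibniz rule,
\[
\sum_{q=0}^QC_{j-q}w^{(q)}=\sum_{q=0}^Q(C_{j-q}w)^{(q)}
\]
for all $j$ and $Q$. In (a), take $j=-m$ and any $Q$. In (b), take $j=Q=m-1$, which also gives $w^{(m-1)}=0$. In both cases the differential ideal generated by $w$ has zero component of weight $-1$, so $w=0$. For (c), choose at most $n$ products $x_sy_s$, $x_s\in X_i$, $y_s\in Y_i$, spanning $N_i$. The conditions $xy_s=0$ for all $s$ are at most $n^2$ linear equations on $x\in X_i$, and they imply $xN_i=0$. The same works for $Y_i$. (This is the argument behind a tensor rank inequality in \cite{CHLW}.)

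By (a), $\dim Y_1\le n^2$. Fix $m\ge2$ and put $l=\min\{n^2,\lceil m/3\rceil\}$. Then $2l\le m$ and $3l\le m+2$. Let $Z=\bigoplus Z_i$ be the ideal of the algebra $X=\bigoplus_{i\ge0}X_i$ generated by the spaces $X_s\cap\Ann N_l$, $1\le s\le l$. By (c), $\dim X_s/Z_s\le n^2$ for $s\le l$. We claim that
\begin{equation}\label{eq:Z}
\dim X_m/Z_m\le n^6,\qquad Z_mY_i=0\quad\text{for } l\le i\le m-l.
\end{equation}
If $m\le3l$, then $X_m$ is a product of three spaces $X_s$ with $s\le l$, which gives the inequality. Otherwise $l=n^2$, and we use Macaulay's theorem \cite[Theorem~4.2.10]{BH}: if the Hilbert function $h$ of a commutative graded algebra generated in degree one satisfies $h(l)\le l$, then $h(m)\le h(l)$ for $m\ge l$. The second claim holds because $X_{m-s}Y_i=X_{m-s-i}N_i\subseteq CN_l$ for $s\le l\le i\le m-l$.

Consider two subspaces of $Y_m$:
\[
S=\{w\in Y_m\mid Z_mw=0\},\qquad W=\sum_{i=1}^lN^{(m-i+1)}Y_i .
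\]
By (a), $S$ embeds into $\Hom(X_m/Z_m,N)$, so $\dim S\le n^7$. For $i\le l$ we have $X_mN^{(m-i+1)}\subseteq CN_{m-i+1}\subseteq CN_i$. By (a), it follows that $N^{(m-i+1)}$ annihilates $Y_i\cap\Ann N_i$. Therefore $\dim W\le ln^3\le n^5$ by~(c).

Let us prove that $Y_m=S+W$. Take a monomial $w$ of weight $m-1$ in the letters $a^{(k)}$, $a\in N$. If some subproduct of $w$, possibly empty, has weight in the interval $[l-1,m-l-1]$, then $w\in S$ by \eqref{eq:Z}. Suppose there is no such subproduct; in particular, $l\ge2$. Then some letter has weight at least $m-l$. Indeed, otherwise all letters have weight at most $l-2$, and the shortest initial segment of weight at least $l-1$ has weight at most $2l-4\le m-l-1$. So $w=a^{(k)}u$ with $k\ge m-l+1$, and $w\in W$ if $k\le m$. Thus $S+W$ contains all monomials of weight $m-1$ whose letters have order at most~$m$.

It remains to show that $a^{(m+q)}u\in S+W$ for $a\in N$, $u\in X_q$, $q\ge1$. We use induction on $q$ and the equality
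\[
a^{(m+q)}u=\bigl(a^{(q)}u\bigr)^{(m)}-\sum_{s=1}^m\binom msa^{(m+q-s)}u^{(s)}.
\]
The first term lies in $N^{(m)}\subseteq W$. The terms with $s<q$ are covered by induction. If $s\ge q$, then $u^{(s)}=b^{(s-q+1)}$ with $b=u^{(q-1)}\in N$, and the term is a product of two letters of order at most $m$. Hence $\dim Y_m\le2n^7$ for all~$m$.

Finally, by (b) and \eqref{eq:Z}, an element $w\in Z_m$ is determined by the maps $Y_i\to N$, $y\mapsto(yw)^{(m-i)}$, with $1\le i<l$ or $m-l<i\le m$. Consequently,
\[
\dim X_m\le n^6+(2l-1)\cdot2n^8\le4n^{10}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:graded}
For a left-symmetric algebra $A$ of finite dimension $n$, the following conditions are equivalent:
\begin{enumerate}
\item the operators \eqref{eq:mu} are well defined and commute;
\item $A$ is $\Perm$-special;
\item $A$ has a graded $\Perm$-envelope $P$ with $\dim P_j\le2^{23}n^{30}$ for all $j\in\mathbb Z$.
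\end{enumerate}
The first two are equivalent in any dimension. Every Novikov algebra of dimension $n$ has a graded commutative envelope with $\dim P_j\le4n^{10}$ for all~$j$.
\end{theorem}

\begin{proof}
If the operators $\mu_x$ exist, they commute exactly when \eqref{eq:SLS1} holds. In that case
\[
\mu_z\bigl((x,y,u)\bigr)=((x\circ y)\circ z)\circ u-(x\circ z)\circ(y\circ u)=(x\circ z,y,u).
\]
Applying $\mu_z$ to $(x,y,u)=(y,x,u)$ and using left symmetry, we get \eqref{eq:SLS2}. So (1) and (2) are equivalent by \cite[Theorem~3]{KS}. Clearly, (3) implies~(2).

Let $A$ be $\Var$-special; for $\Var=\Com$ this means that $A$ is Novikov \cite{BCZ}. Let $B$ be the quotient of $\hat U$ by the sum of all graded differential ideals with zero component of weight $-1$. Proposition~\ref{prop:bound} applies to $B$. By Lemmas \ref{lem:com} and~\ref{lem:U}, $\dim B_{-1}=n$ for $\Var=\Com$, and $\dim B_{-1}\le4n^3$ for $\Var=\Perm$. The maps $\lambda(x)=\bar x$, $\iota(x)=x$ satisfy \eqref{eq:pair}, and $\iota$ is injective. Hence $B^\sharp$ is the required envelope.
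\end{proof}

\begin{remark}
No exponent smaller than $2$ is possible. Take $E=\Bbbk^{2s}$ and a subspace $\mathfrak u\subset\End E$ of dimension $s^2$ with $\mathfrak u^2=0$. The space $V=\mathfrak u\otimes1+1\otimes\mathfrak u$ consists of commuting operators on $M=E\otimes E$. So $V\oplus M$ is a Novikov algebra of dimension $n=6s^2$ with the only nonzero products $x\circ w=x(w)$, $x\in V$, $w\in M$. In a graded envelope $xyw''=x(y(w))$, whence $\dim P_{-2}\ge s^4=n^2/36$. We do not know the best exponent.
\end{remark}

\section{Localization and finite-dimensional quotients}\label{sec:local}

In every representation we have $x(y\circ z)=xyz'=y(x\circ z)$. These relations do not involve the derivation, and they are the source of the obstruction to finiteness.

\begin{definition}
Let $\Gamma$ be the $\Var$-algebra generated by the space $A$ with the quadratic relations
\[
x(y\circ z)=y(x\circ z),\qquad x,y,z\in A.
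\]
The {\em torsion} of $A$ is
\[
\tor(A)=\tor_{\Var}(A)=\{v\in A\mid A^mv=0\text{ in }\Gamma\text{ for some }m\}.
\]
\end{definition}

\begin{lemma}\label{lem:local}
Let $A$ be left-symmetric of dimension $n$, and let $v\in A\setminus\tor(A)$. There exist a unital commutative differential algebra $B$ and maps $\lambda,\iota$ satisfying \eqref{eq:pair} such that:
\begin{enumerate}
\item as an algebra, $B$ is defined by at most $2n+1$ generators and relations of degree at most $2$;
\item $\iota(v)$ is nonzero and is a linear combination of the generators;
\item if $A$ is right nilpotent, i.e., $(\cdots((A\circ A)\circ A)\cdots)\circ A=0$ for some number of factors, then $B'$ lies in the nilradical of~$B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Left multiplications in $\Gamma$ commute and $A$ is finite-dimensional, so there is $a\in A$ with $a^mv\ne0$ for all $m$. Put $B=\hat\Gamma[\bar a^{-1}]$, $\lambda(x)=\bar x$, $\iota(x)=x$. Then $\iota(v)\ne0$.

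For $\Var=\Perm$, the algebra $\hat\Gamma$ is the quotient of the symmetric algebra of $\bar A\oplus A$ by the elements $xy$,
\[
q(x,y,z)=\bar x\,(y\circ z)-\bar y\,(x\circ z),\qquad \bar q(x,y,z)=\bar x\,\overline{y\circ z}-\bar y\,\overline{x\circ z},
\]
where $x,y,z\in A$. For $\Var=\Com$, it is the quotient of the symmetric algebra of $A$ by the elements $q(x,y,z)$, with bars ignored. This gives (1) and~(2).

Let $\partial$ be the derivation of the symmetric algebra with $\partial x=a\circ x$ and $\partial\bar x=\overline{a\circ x}$. It preserves the span of the products $xy$. By left symmetry,
\[
\partial q(x,y,z)=q(a\circ x,y,z)+q(x,a\circ y,z)+q(x,y,a\circ z)-\rho(x,y)+\rho(y,x),
\]
where $\rho(x,y)=\bar x\,((y\circ a)\circ z)$. In $\hat\Gamma$ we have $\bar a\rho(x,y)=\bar x\,\overline{y\circ a}\,(a\circ z)$, which is symmetric in $x,y$ since $\bar q(x,y,a)=0$. So $\partial q$ vanishes in $B$. The same calculation applies to $\bar q$. Thus $\partial$ induces a derivation of $B$, and we put $d=\bar a^{-1}\partial$. Then $\bar xy'=\bar a^{-1}\bar x(a\circ y)=x\circ y$, and likewise $\bar x\bar y'=\overline{x\circ y}$. This is \eqref{eq:pair}.

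If $A$ is right nilpotent, then $\bar A(\bar A')^n=0$, so all $\bar x'$ are nilpotent by Lemma~\ref{lem:com}. For $\Var=\Perm$ we also have $(x')^2=0$. Now (3) follows from the Leibniz rule.
\end{proof}

The next lemma relies on the degree bound of Dub\'e \cite{Dube} (see also \cite{HPS}), in the following rough form. There is an absolute constant $c$ such that every ideal of $\Bbbk[x_1,\dots,x_r]$ generated in degrees at most $\delta$, $\delta\ge2$, has a Gr\"obner basis of degree at most $\delta^{2^{cr}}$ for every monomial order. Let us call a quantity {\em moderate} if it is at most $2^{2^{O(r)}}$, with an absolute implied constant. Thus ideals in $r$ or $r+1$ variables generated in moderate degree have Gr\"obner bases of moderate degree.

\begin{lemma}\label{lem:Krull}
Let $I$ be an ideal of $R=\Bbbk[x_1,\dots,x_r]$ generated in degrees at most $2$, and let $v\notin I$ be a linear form. There exist a maximal ideal $\mathfrak m\supseteq I$ and an integer $e$ such that $v\notin I+\mathfrak m^e$ and $\dim_\Bbbk R/\mathfrak m^e$ is moderate.
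\end{lemma}

\begin{proof}
The ideal $J=(I:v)$ is proper. It is generated in moderate degree, since $vJ$ is obtained by eliminating $t$ from the ideal $(tI,(1-t)v)$ of $R[t]$.

First we find a maximal ideal $\mathfrak m\supseteq J$ whose residue field $\Bbbk_1$ has moderate degree. Renumber the variables so that $\{x_1,\dots,x_s\}$ is a maximal subset with $J\cap\Bbbk[x_1,\dots,x_s]=0$. For $i>s$, elimination gives a nonzero $g_i\in J\cap\Bbbk[x_1,\dots,x_s,x_i]$ of moderate degree. Let $g$ be the product of the leading coefficients of the $g_i$ with respect to $x_i$. Then $(R/J)[g^{-1}]$ contains $\Bbbk[x_1,\dots,x_s][g^{-1}]$ and is generated over it, as a module, by at most $\prod_i\deg g_i$ elements. The polynomial $g$ is nonzero at some point over an extension of $\Bbbk$ of degree at most $1+\deg g$. A maximal ideal lying over this point gives~$\mathfrak m$.

Extend scalars to $\Bbbk_1$ and move the point defined by $\mathfrak m$ to the origin. Let $\mathfrak n$ be the ideal of the origin, $I_1$ the extension of $I$, and $I_2=I_1+(v)$. Since $(I_1:v)\subseteq\mathfrak n$, the Krull intersection theorem gives
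\begin{equation}\label{eq:notin}
v\notin\bigcap_f(I_1+\mathfrak n^f).
\end{equation}
Homogenize the generators of $I_2$ with a new variable $x_0$, take a lexicographic Gr\"obner basis with $x_0$ largest, and set $x_0=1$. We obtain elements $h_i\in I_2$, of degree less than a moderate number $e$, whose lowest forms generate the ideal of lowest forms of $I_2$ \cite[Proposition~15.28]{Eis}.

Suppose $v\in I_1+\mathfrak n^e$. Then every $h_i$ is congruent modulo $\mathfrak n^e$ to an element of $I_1$, which has the same lowest form. So $I_1$ and $I_2$ have the same lowest forms. Successive subtraction gives $I_2\subseteq I_1+\mathfrak n^f$ for all $f$, contrary to \eqref{eq:notin}. Therefore $v\notin I+\mathfrak m^e$. Finally, $\mathfrak m$ is generated by $r$ elements, so $\dim_\Bbbk R/\mathfrak m^e\le[\Bbbk_1:\Bbbk]\,e^r$.
\end{proof}

\section{A criterion of finiteness}\label{sec:criterion}

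We can now decide which algebras have envelopes of finite type.

\begin{theorem}\label{thm:criterion}
Let $A$ be a left-symmetric algebra of finite dimension $n$, and let $\Var$ be $\Perm$ or $\Com$.
\begin{enumerate}
\item The algebra $A$ has a $\Var$-envelope which is finitely generated as an associative algebra if and only if $A$ is $\Var$-special and $\tor_{\Var}(A)\cap A_{(\infty)}=0$.
\item It has a finite-dimensional $\Var$-envelope if and only if the conditions of \textup{(1)} hold and either $\chr\Bbbk>0$ or $A$ is right nilpotent.
\item In the latter case there is a $\Var$-envelope of dimension at most $2^{2^{cn}}$, where $c$ depends only on $\chr\Bbbk$.
\end{enumerate}
\end{theorem}

Here (3) refers to all algebras satisfying the conditions of (2). We start with necessity. Let $P$ be a finitely generated envelope. Then $P$ is a finite module over the Noetherian ring $\bar P$. Put $\mathfrak a=\bar A\bar P$ and take $v\in\tor(A)\cap A_{(\infty)}$. Since $A_{(m)}\subseteq\mathfrak a^mP$ for $m\ge2$, the Krull intersection theorem gives $f\in\mathfrak a$ with $v=fv$. The relations of $\Gamma$ hold in $P$, so $\mathfrak a^mv=0$ for some $m$. Hence $v=f^mv=0$.

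Suppose in addition that $\dim P<\infty$ and $\chr\Bbbk=0$. The derivation preserves the nilradical of $\bar P$ and acts by zero on the quotient, which is a product of finite separable extensions of $\Bbbk$. So $\bar P'$ lies in a nilpotent ideal, and
\[
(\cdots(a\circ x_1)\circ\cdots)\circ x_k=\bar a\,\bar x_1'\cdots\bar x_{k-1}'\,x_k'=0
\]
for large $k$. Thus $A$ is right nilpotent.

For sufficiency we need two kinds of representations. Below, $c$ denotes various constants depending only on $\chr\Bbbk$.

\begin{lemma}\label{lem:first}
Every $v\in A\setminus\tor(A)$ has a nonzero image under a $\Var$-representation in a finitely generated algebra. If $\chr\Bbbk>0$ or $A$ is right nilpotent, this algebra may be chosen of dimension at most $2^{2^{cn}}$.
\end{lemma}

\begin{proof}
Take $B$ from Lemma~\ref{lem:local}, with generators $x_1,\dots,x_r$. The algebra $B^\sharp$ is finitely generated, which proves the first statement. By Lemma~\ref{lem:Krull}, $B$ has a maximal ideal $\mathfrak m$ with $\iota(v)\notin\mathfrak m^e$ and $\Delta=\dim B/\mathfrak m^e\le2^{2^{cn}}$.

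If $A$ is right nilpotent, then $B'\subseteq\mathfrak m$, so $\mathfrak b=\mathfrak m^e$ is a differential ideal. If $\chr\Bbbk=p>0$, choose monic polynomials $f_i$ of degree at most $\Delta$ with $f_i(x_i)\in\mathfrak m^e$. The elements $f_i(x_i)^p$ generate a differential ideal $\mathfrak b\subseteq\mathfrak m^e$ of codimension at most $(p\Delta)^r$. In both cases $(B/\mathfrak b)^\sharp$ is as required.
\end{proof}

\begin{lemma}\label{lem:second}
If $A$ is $\Var$-special, it has a $\Var$-representation in a finitely generated algebra whose kernel lies in $A_{(\infty)}$. If $\chr\Bbbk>0$ or $A$ is right nilpotent, this algebra may be chosen of dimension at most $2^{2^{cn}}$.
\end{lemma}

\begin{proof}
Choose $K\ge2$ with $A_{(K)}=A_{(\infty)}$, and let $H$ be the ideal of $U$ generated by all $U_j$, $j\ge K$. It is graded and differential. A monomial of weight $-1$ with a subword of weight at least $K$ has at least $K+1$ underived letters. So $H_{-1}\subseteq A^KU$, and $A\cap H\subseteq A_{(\infty)}$ by Lemma~\ref{lem:U}. The algebra $U/H$ is generated by the spaces $A^{(k)}$, $k\le K$. This proves the first statement.

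For the second one, it is enough to find $K,L\le2^{cn}$ and a graded differential ideal $G$ of $U$ such that
\begin{equation}\label{eq:KL}
A_{(K)}=A_{(\infty)},\qquad A^LU\subseteq G,\qquad G_{-1}\subseteq A^KU.
\end{equation}
Indeed, then $A\cap(H+G)\subseteq A_{(\infty)}$. Put $C=\bar U$ and form letters from a fixed basis of $A$. The space $U/(H+G)$ is spanned by the elements $fxy\,a^{(k)}$, where $f\in C_0$, $x$ is a product of fewer than $L$ underived letters, $y$ is a product of letters of order at least $2$ with total weight less than $K$, and $k\le K$. Its dimension is therefore at most
\[
3n^2\cdot L^n\cdot(nK+1)^K\cdot n(K+1),
\]
which is of the required size.

{\em Suppose that $A$ is right nilpotent.} By Lemma~\ref{lem:com}, $(\bar A')^{2n+1}=0$ in $C$. A monomial of weight $-1$ outside $A^mU$ has at most $m$ underived letters, hence at most $m-1$ letters of order at least $2$. Being nonzero, it has at most $2n+1$ letters of order $1$. Thus
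\begin{equation}\label{eq:long}
(U^{2m+2n+1})_{-1}\subseteq A^mU.
\end{equation}
Let $A^{[s]}$ be the span of all $\circ$-products of at least $s$ elements. Then $A_{(s)}\subseteq A^{[s]}\subseteq U^s$. Together with \eqref{eq:long} and Lemma~\ref{lem:U}, this gives
\begin{equation}\label{eq:residual}
A_{(\infty)}=\bigcap_sA^{[s]}.
\end{equation}
So $A/A_{(\infty)}$ is a nilpotent algebra of dimension at most $n$. Any composition of $n$ left or right multiplications vanishes on it. Hence so does any product of at least $2^n$ elements, since its binary tree has depth at least $n$. Therefore \eqref{eq:KL} holds with $K=2^n$, $L=2K+2n+1$, $G=U^L$.

{\em Suppose that $\chr\Bbbk=p>0$.} Let $Z\subseteq C$ be spanned by the elements $\bar a^p$, where $a$ runs through a basis of $A$. Since $Z'=0$, every $Z^eU$ is a graded differential ideal, and
\begin{equation}\label{eq:Frob}
A^{p(e+n)}U\subseteq Z^eU\subseteq A^{pe}U.
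\end{equation}
Let $D$ be the graded unital algebra of operators on $U$ generated by $d$ and the left multiplications by $A$. It contains the multiplications by $C$, so $U=DA$ and $U_{j-1}=D_jU_{-1}$. The generators of $D$ have degrees $\pm1$, so $D_{i+j}=D_iD_j$ for $i,j\ge0$. As $Z$ commutes with $D$, the descending chain $F_e=(Z^eU)_{-1}$ satisfies
\[
F_0=U_{-1},\qquad F_{e+1}=ZD_pF_e.
\]
It becomes constant as soon as two consecutive terms coincide, hence for $e\ge3n^3$. Put $K=p(3n^3+n)$. By \eqref{eq:Frob} and Lemma~\ref{lem:U}, $A_{(K)}\subseteq A\cap F_e\subseteq A_{(pe)}$ for all $e\ge1$. So \eqref{eq:KL} holds with $L=p(K+n)$ and $G=Z^KU$.
\end{proof}

To complete the proof of Theorem~\ref{thm:criterion}, start with the representation from Lemma~\ref{lem:second}. A nonzero element of its kernel lies in $A_{(\infty)}$, hence outside $\tor(A)$. Adding a direct summand from Lemma~\ref{lem:first}, we decrease the kernel. After at most $n$ steps we obtain the required envelope.\qed

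\begin{example}
The algebra $\Bbbk t$ with $t\circ t=t$ has the envelope $(\Bbbk[t],d/dt)$. It has a finite-dimensional envelope exactly when $\chr\Bbbk>0$.
\end{example}

\begin{example}\label{ex:five}
Let $A$ have a basis $a,b,c,y,v$ with the nonzero products
\[
a\circ b=b,\quad a\circ c=-c,\quad c\circ b=v,\quad b\circ c=-v,\quad y\circ y=v.
\]
This is a right nilpotent Novikov algebra. Indeed, take the Novikov algebra of $\Bbbk[b,c]/(b^2,c^2)$ with $b'=b$, $c'=-c$, $a=1$, $v=bc$. Add the commutative nilpotent algebra $\Bbbk y\oplus\Bbbk y^2$ as a direct summand, and factor out the annihilator element $v-y^2$.

In $\Gamma$ we have $xv=y(x\circ y)=0$ for $x=a,b,c,v$, and $yv=c(y\circ b)=0$. So $v\in\tor(A)$. On the other hand, $\langle\langle a,\dots,a;c\rangle;b\rangle=\pm v$ for any number of $a$'s, so $v\in A_{(\infty)}$. Thus, over every field, $A$ has no finitely generated envelope, either in $\Com$ or in $\Perm$.
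\end{example}

By \eqref{eq:residual}, trees are not needed to state the criterion in characteristic zero.

\begin{corollary}
Let $\chr\Bbbk=0$. A finite-dimensional $\Var$-special algebra $A$ has a finite-dimensional $\Var$-envelope if and only if it is right nilpotent and $\tor_{\Var}(A)$ maps injectively to the largest nilpotent quotient of~$A$.
\end{corollary}

\begin{corollary}
Over any field, every finite-dimensional nilpotent $\Var$-special algebra has a finite-dimensional $\Var$-envelope.
\end{corollary}

\section{A doubly exponential lower bound}\label{sec:lower}

We now show that the estimate in Theorem~\ref{thm:criterion} has the right order.

\begin{theorem}\label{thm:lower}
For every field and every $m\ge1$ there is a right nilpotent Novikov algebra of dimension $O(m)$ which has a finite-dimensional commutative envelope, but has no $\Perm$-envelope of dimension at most $2^{2^m}$.
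\end{theorem}

Put $e=2^{2^m}$. Mayr and Meyer \cite[Lemmas 6 and 8]{MM} constructed a commutative monoid $\Sigma$ with $O(m)$ generators and $O(m)$ relations between nonempty words of bounded length, with the following property. There are distinct generators $\mathsf s,\mathsf f,\mathsf c,\mathsf b$ such that $\mathsf{sc}=\mathsf{fcb}^e$, and these two are the only commutative words which contain $\mathsf s$ or $\mathsf f$ and are equal to $\mathsf{sc}$ in~$\Sigma$.

Introduce new generators for $\mathsf{sc}$ and for the initial segments of both sides of each relation, and identify the two generators representing these sides. Then $\Sigma$ is given by a set $T$ of $O(m)$ generators and $s=O(m)$ relations
\[
\xi_j\eta_j=\zeta_j,\qquad \xi_j,\eta_j,\zeta_j\in T,\quad j\in\mathbb Z/s\mathbb Z.
\]
The generators $\sigma=\mathsf{sc}$ and $\tau=\mathsf b$ satisfy
\begin{equation}\label{eq:MM}
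\sigma\in\tau^e\Sigma,\qquad \sigma w\ne\sigma\ \text{ for every nonempty word $w$ in $T$}.
\end{equation}

To keep the dimension linear in $m$, we encode $\Sigma$ by a module with linear relations and only eight generators. An index is passed from one variable to another one unit at a time, as in Shannon's reduction of the number of states of a Turing machine \cite{Sh}.

Let $R$ be the polynomial algebra in $T$ and in new variables $\alpha_j,\beta_j,\gamma_j$, $j\in\mathbb Z/s\mathbb Z$. Let $\mathfrak m$ be the ideal generated by all the variables. Define an $R$-module $M$ by generators $g_0,\dots,g_7$ and the relations, for all $j$,
\begin{equation}\label{eq:module}
\begin{aligned}
\xi_jg_0&=\alpha_jg_1, &\quad \eta_jg_1&=\beta_jg_2, &\quad g_2&=\gamma_0g_3,\\
\alpha_jg_3&=\alpha_{j-1}g_4, & \beta_jg_4&=\beta_{j-1}g_5, & \gamma_jg_5&=\gamma_{j+1}g_3,\\
\alpha_0g_3&=g_6, & \beta_0g_6&=g_7, & \gamma_jg_7&=\zeta_jg_0.
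\end{aligned}
\end{equation}

\begin{lemma}\label{lem:module}
The element $v=\sigma g_0$ satisfies $v\in\tau^eM$ and $v\notin\mathfrak mv$.
\end{lemma}

\begin{proof}
The three rows of \eqref{eq:module} give, in turn,
\[
\xi_j\eta_jg_0=\alpha_j\beta_j\gamma_0g_3=\alpha_0\beta_0\gamma_jg_3=\zeta_jg_0 .
\]
So words which are equal in $\Sigma$ act equally on $g_0$, and $v\in\tau^eM$.

The module $M$ has a linear basis consisting of the classes of terms $ug_i$, where $u$ is a monomial, under the equivalence generated by monomial multiples of \eqref{eq:module}. Call the following terms admissible, and assign to them the indicated values in $\Sigma$; here $w$ is any word in~$T$:
\[
\begin{aligned}
wg_0&\mapsto w, &\quad w\alpha_i\beta_j\gamma_lg_4&\mapsto w\xi_{i+l+1}\eta_{j+l},\\
w\alpha_ig_1&\mapsto w\xi_i, & w\alpha_i\beta_j\gamma_lg_5&\mapsto w\xi_{i+l+1}\eta_{j+l+1},\\
w\alpha_i\beta_jg_2&\mapsto w\xi_i\eta_j, & w\beta_j\gamma_lg_6&\mapsto w\xi_l\eta_{j+l},\\
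w\alpha_i\beta_j\gamma_lg_3&\mapsto w\xi_{i+l}\eta_{j+l}, & w\gamma_lg_7&\mapsto w\xi_l\eta_l.
\end{aligned}
\]
Each relation \eqref{eq:module}, applied in either direction, turns an admissible term into an admissible term with the same value. If $v\in\mathfrak mv$, then $\sigma g_0$ is equivalent to $u\sigma g_0$ for a monomial $u\ne1$. Then $u$ is a word in $T$ and $u\sigma=\sigma$, contrary to \eqref{eq:MM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In $M/\mathfrak mv$ the element $v$ is nonzero and is annihilated by $\mathfrak m$. By the Krull intersection theorem, it remains nonzero in the finite-dimensional module
\[
V=M/(\mathfrak mv+\mathfrak m^fM)
\]
for some $f\ge2$. Put $Q=R/\mathfrak m^f$, let $Vz$ be a second copy of $V$, and consider the $Q$-module
\[
B=Q\oplus V\oplus Vz\oplus\Bbbk b\oplus\Bbbk c,\qquad \mathfrak mb=\mathfrak mc=0.
\]
On the last four summands, let $bc=cb=v\in V$ and let all other products be zero. Since $\mathfrak mv=0$, this makes $B$ a commutative associative $Q$-algebra. It has a $Q$-linear derivation given by
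\[
Q'=V'=0,\qquad (uz)'=u\ \ (u\in V),\qquad b'=b,\qquad c'=-c.
\]
Let $E\subseteq Q$ be the span of $a=1$ and of the variables. Put $y_i=g_iz$ and
\[
A=E+\sum_{i=0}^7(Eg_i+\Bbbk y_i)+\Bbbk b+\Bbbk c.
\]
The space $A'$ is spanned by $b$, $c$ and the $g_i$, and $v\in Eg_0$. So $AA'\subseteq A$ and $(A')^3=0$. Thus $A$ is a right nilpotent Novikov algebra with the finite-dimensional envelope $B$, and $\dim A\le9\dim E+10=O(m)$.

Now let $P$ be any finite-dimensional Perm-envelope of $A$. From here on, products and derivatives of elements of $A$ are taken in $P$. The left multiplications $\ell_x$, $x\in E$, commute. Let $P=P^0\oplus P^1$ be the Fitting decomposition of $\ell_a$, where $\ell_a$ is nilpotent on $P^0$ and invertible on $P^1$. The projection $\pi\colon P\to P^1$ commutes with all $\ell_x$. Make $P^1$ an $R$-module by letting $x\in E$ act as $\ell_x\ell_a^{-1}$, and put $h_i=\pi(ay_i')$. Then
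\[
x\cdot h_i=\pi(x\circ y_i),\qquad x\in E.
\]
Every relation \eqref{eq:module} has the form $xg_i=\tilde xg_k$ with $x,\tilde x\in E$, and accordingly $x\circ y_i=\tilde x\circ y_k$ in $A$. Hence $g_i\mapsto h_i$ defines a homomorphism $M\to P^1$. It sends $\sigma g_0$ to $\pi(\sigma\circ y_0)=\pi(v)$.

Since $a\circ a=0$ and $a\circ c=-c$, formula \eqref{eq:brace} gives $v=c\circ b=\pm a^kc^{(k)}b'$ for all $k$. Therefore $v\in P^1$. By Lemma~\ref{lem:module}, $v=\tau^e\cdot u$ for some $u\in P^1$. On the other hand,
\[
\ell_\tau v=\tau cb'=c(\tau\circ b)=0 .
\]
So $\tau^e\cdot u\ne0$ and $\tau^{e+1}\cdot u=0$. The vectors $u,\tau\cdot u,\dots,\tau^e\cdot u$ are linearly independent, and $\dim P>e$.
\end{proof}

Adding direct summands with zero multiplication, we get such examples in all large dimensions. Together with Theorem~\ref{thm:criterion}, this determines the worst case.

\begin{corollary}
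Fix $\Bbbk$ and $\Var\in\{\Perm,\Com\}$. Let $\nu(n)$ be the least number such that every $n$-dimensional left-symmetric algebra with a finite-dimensional $\Var$-envelope has one of dimension at most $\nu(n)$. There are constants $c_1,c_2>0$ such that
\[
2^{2^{c_1n}}\le\nu(n)\le2^{2^{c_2n}}
\]
for all sufficiently large~$n$.
\end{corollary}

\end{document}
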